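\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}

\begin{document}
\title{Pureness of crossed products by finite groups and finite quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the crossed product and the fixed point algebra of a simple pure
C*-algebra by an arbitrary action of a finite quantum group are pure. In
particular, they have strict comparison. No outerness, Rokhlin property or
nuclearity is assumed, and the quasitraces are unrestricted. For a pure
C*-algebra that is not simple, we show that the crossed product is pure if and
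only if it has the Global Glimm Property. To our knowledge, these results are
new already for the group of order two.
\end{abstract}

\section{Introduction}

In \cite{winter}, Winter called a C*-algebra pure if its Cuntz semigroup is
almost unperforated and almost divisible. The first condition is strict
comparison of positive elements. R{\o}rdam \cite{rordam} had shown that
$\mathcal Z$-stable algebras are pure. Pureness is not tied to central
sequences, however: by the work of Amrutam, Gao, Kunnawalkam Elayavalli and
Patchell \cite{agkp}, the reduced C*-algebras of nonabelian free groups are pure
too. A basic permanence problem is whether the crossed product of a simple pure
algebra by a finite group must be pure. Izumi's results \cite{izumi} settle the
purely infinite simple case. In the stably finite case, the positive results
known to us carry extra hypotheses. Hirshberg and Orovitz \cite{ho}, Osaka and
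Teruya \cite{ot}, and Asadi-Vasfi, Golestani and Phillips \cite{agp} obtain
strict comparison from various Rokhlin type properties. Sato \cite{sato},
Gardella, Hirshberg and Vaccaro \cite{ghv}, and Szab\'o and Wouters \cite{sw}
treat amenable groups acting on nuclear $\mathcal Z$-stable algebras, using
central sequences.

In this paper we solve the problem for all actions of finite groups and, more
generally, of finite quantum groups (Theorem \ref{simple}). For non-simple pure
algebras we show that the only possible obstruction is a failure of the Global
Glimm Property (Theorem \ref{main}). We do not know whether this obstruction
occurs.

Our method resembles the idea behind the Connes spectra of Gootman, Lazar and
Peligrad \cite{glp} and of Dumitru and Peligrad \cite{dp}. A condition that is
too weak to control the ideals of a crossed product may become sufficient once
it is imposed on every invariant hereditary subalgebra. In Section
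\ref{ideals} we prove a principle of this kind that needs no hypothesis on the
spectrum. In Section \ref{weak} we verify weak forms of comparison and
divisibility in every hereditary subalgebra, and in Section \ref{pure} we apply
the principle to the algebra of bounded sequences. We rely on the theorem of
Antoine, Perera, Robert and Thiel on Edwards' condition \cite{aprt} and on the
dimension reduction theorem of Antoine, Perera, Thiel and Vilalta \cite{aptv}.
The function $d_I$ of Section \ref{ideals} is a relative of the pointwise index
of Frank and Kirchberg \cite{fk}. The use of sequences to obtain uniform
constants follows Kirchberg and R{\o}rdam \cite{kr}.

\section{Preliminaries}

Let $H$ be a Hopf C*-algebra of finite dimension $n$, acting on a C*-algebra
$A$. For a finite group $G$ one takes $H=\mathbb C[G]$. Put
\[
B=A\rtimes H,\qquad D=B\rtimes H^{*}.
\]
By duality \cite{bs}, $D\cong M_n(A)$. The algebra $A$ is the fixed point
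algebra of the dual action on $B$, and $B$ is the fixed point algebra of the
second dual action on $D$. We write the latter as a coaction
$\gamma:D\to D\otimes H^*\subset D\otimes M_n$, where $H^*$ is in its regular
representation. Averaging with the Haar states gives conditional expectations
$E:B\to A$ and $F:D\to B$. Each Haar state is a trace and dominates $1/n$ times
the counit. Hence
\begin{equation}\label{pp}
b\le nE(b),\qquad d\le nF(d)\qquad(b\in B_+,\ d\in D_+).
\end{equation}
For statements about Cuntz semigroups we may, and do, replace $A$ by
$A\otimes\mathcal K$. We write $\her(b)$ and $\langle b\rangle$ for the
hereditary subalgebra and the closed ideal generated by $b$. Ideals are closed
and two sided.

For the Cuntz semigroup $\Cu(C)$ and the relation $\ll$, see \cite{apt}. The
algebra $C$ is \emph{pure} if the following two conditions hold in $\Cu(C)$:
\begin{itemize}
\item $(k+1)x\le ky$ implies $x\le y$ (almost unperforation);
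\item for $x'\ll x$ and $k\ge1$ there is $z$ with $kz\le x$ and $x'\le(k+1)z$
(almost divisibility).
\end{itemize}
It has the \emph{Global Glimm Property} if for $x'\ll x$ and $k\geq1$ there is
$z$ with $kz\le x$ and $x'\ll\infty z$ \cite{tv}. A functional is an additive,
order preserving map $\Cu(C)\to[0,\infty]$ that preserves $0$ and suprema of
increasing sequences. We write $\hat x\le\hat y$ if $\lambda(x)\le\lambda(y)$
for all functionals $\lambda$. This implies $x\le\infty y$.

We will use the following results.

\begin{itemize}
\item[(A)] (\cite{ers}) Functionals correspond to lower semicontinuous
2-quasitraces. They form a compact Hausdorff space, in which
$\lambda_i\to\lambda$ if and only if
$\limsup\lambda_i(x')\le\lambda(x)\le\liminf\lambda_i(x)$ whenever $x'\ll x$.
If $\Cu(C)$ is almost unperforated and $\hat x\le t\hat y$ with $0<t<1$, then
$x\le y$.
\item[(B)] (\cite{aprt}) For every functional $\mu$,
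\[
\sup\{\mu(z):z\le x,y\}=\inf\{\mu_1(x)+\mu_2(y):\mu=\mu_1+\mu_2\}.
\]
In particular, the left-hand side equals $\mu(x)$ if $\hat x\le\hat y$.
\item[(C)] (\cite{aptv}) $C$ is pure provided there are integers $m,N$ with the
following two properties. First, $x\le y_0+\dots+y_m$ whenever for each $i$
there is $l_i$ with $(l_i+1)x\le l_iy_i$. Second, for $x'\ll x$ and $k\ge1$
there is $z$ with $kz\le x$ and $x'\le(k+1)(N+1)z$.
\item[(D)] (Axiom (O5), \cite{apt}) If $x+y\le z$, $x'\ll x$ and $y'\ll y$,
then there is $r$ with $x'+r\le z\le x+r$ and $y'\ll r$.
\end{itemize}

Let $\iota:\Cu(B)\to\Cu(D)$ and $\rho:\Cu(D)\to\Cu(D)$ be induced by the
inclusion and by $\gamma$. Both preserve $\ll$.

\begin{remark}\label{rho}
We have $\rho\iota=n\iota$, since $\gamma(b)=b\otimes1$ for $b\in B$. We have
$\rho^2=n\rho$, since the multiplicative unitary conjugates $\Delta(\cdot)$ to
an amplification of the regular representation. Also $[F(d)]\le\rho[d]$ in
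$\Cu(D)$, since $F(d)$ is a compression of $\gamma(d)$.

Call a functional $\lambda$ on $\Cu(D)$ \emph{invariant} if
$\lambda\rho=n\lambda$. For any $\lambda$, the functional $\frac1n\lambda\rho$
is invariant and agrees with $\lambda$ on the range of $\iota$.
\end{remark}

\begin{remark}\label{cu}
The following hold in $\Cu(B)$.
\begin{itemize}
\item[(1)] If $x\ll mz$, there is a positive contraction $c$ with $[c]\le z$
and $x\le m[(c-\frac12)_+]$. This follows by functional calculus. The same is
true with $u\ll m\iota(z)$ and $u\le m\iota[(c-\frac12)_+]$.
\item[(2)] If $z'\ll z\le my$, there is $w\le y$ with $w\le mz$ and
$z'\le mw$. Indeed, let $z=[a]$, $y=[b]$ and $z'\le[(a-\eta)_+]$. Write
$(a-\eta)_+=\sum_{i=1}^mv_i^*v_i$ with $v_iv_i^*\in\her(b)$, and take
$w=[\sum v_iv_i^*]$.
\item[(3)] If $2ky\le x$ and $y'\ll y$, there is $r$ with $ky'+r\le x\le2r$.
Indeed, choose $y'\ll y''\ll y$ and apply (D) to $ky''+ky\le x$. This gives
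$ky'+r\le x\le ky''+r$ with $ky''\le r$.
\end{itemize}
\end{remark}

The next two lemmas will be needed in Section \ref{weak}.

\begin{lemma}\label{compress}
If $z'\ll z$ and $kz\le w+r$ in $\Cu(B)$, then there is $z^*\le z$ with
$kz^*\le r$ and $z'\ll z^*+kw$.
\end{lemma}

\begin{proof}
Let $z=[a]$, $w=[p]$ and $r=[q]$, with $pq=0$. Choose $a_1=(a-\eta)_+$ with
$z'\ll[a_1]$. There is a row $v=(v_1,\dots,v_k)$ with entries in
$\overline{(p+q)B}$ such that $v^*v=1_k\otimes a_1$. Write $v=s+t$, where the
entries of $s$ lie in $\overline{pB}$ and those of $t$ in $\overline{qB}$. Put
$h=\sum s_i^*s_i$. Then $[h]\le kw$ and $s^*s\le k(1_k\otimes h)$, so
\[
t^*t\ge1_k\otimes(a_1-kh).
\]
If $f$ is selfadjoint and $f\le g$ with $g\ge0$, then $f_+^3\le f_+gf_+$, and
so $[f_+]\le[g]$. Therefore $z^*=[(a_1-kh)_+]$ satisfies $kz^*\le[tt^*]\le r$
and $z^*\le z$. Finally, $a_1\le(a_1-kh)_++kh$ gives $[a_1]\le z^*+kw$.
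\end{proof}

\begin{lemma}\label{local}
Suppose that $B$ has the Global Glimm Property. Let $\mu$ be a functional on
$\Cu(B)$ with $\mu(x)<\infty$. Then $\mu(x)=\sup\{k\mu(z):kz\le x\}$ for every
$k\geq1$.
\end{lemma}

\begin{proof}
We may assume that $k\ge2$ and $\mu(x)=1$. Let $x=[a]$ and $P=\her(a)$. By the
Global Glimm Property, $P$ has no nonzero finite dimensional representation.
The functional $\mu$ gives a 2-quasitrace $\tau$ of norm one on $P$, which
extends to a normalized 2-quasitrace on the unitization $\tilde P$ \cite{bh}.
Let $\omega$ be a free ultrafilter. The quotient $M$ of $\ell^\infty(\tilde P)$
by the sequences with $\lim_\omega\tau(v_j^*v_j)=0$ is a finite AW*-algebra,
with faithful quasitrace $\tau_\omega$ \cite{bh,haagerup}.

Let $q$ be the unit of a homogeneous type I summand of $M$. That summand has a
separating family of finite dimensional representations, so $qP=0$. Hence
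$\tau_\omega(q)\le1-\tau(e)$ for every positive contraction $e\in P$, and
$q=0$. Thus $M$ is of type II$_1$ and contains $M_k$ unitally.

The cone over $M_k$ is projective \cite{loring}, so this embedding lifts to
contractive order zero maps $\varphi_j:M_k\to\tilde P$. Their ranges lie in
$P$, because $k\ge2$. The classes $z_j=[\varphi_j(e_{11})]$ satisfy
$kz_j\le x$ and $k\mu(z_j)\ge\tau(\varphi_j(1))$. The last quantity tends to
$1$ along $\omega$.
\end{proof}

\section{Hereditary subalgebras and ideals of crossed products}\label{ideals}

In this section $A$ is arbitrary. The ideal of $D$ generated by an ideal $I$ of
$B$ may meet $B$ in more than $I$. We will see that the difference can be
recovered in a bounded number of steps, if one is free to pass to hereditary
subalgebras.

Let $z_I\in B^{**}$ be the central support of $I$, and put $d_I=E(z_I)$. Then
$0\le d_I\le1$, and $d_I$ increases with $I$.

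\begin{lemma}\label{central}
The element $d_I$ is central in $D^{**}$.
\end{lemma}

\begin{proof}
It commutes with $A$, because $z_I$ does and $E$ is an $A$-bimodule map. It
commutes with $H^*$, because it lies in $A^{**}$.

Let $\phi$ be the Haar state and $S$ the antipode of $H$, so that
$E(ak)=\phi(k)a$ for $a\in A$ and $k\in H$. Since $\phi$ is a trace and
$S^2=\mathrm{id}$,
\[
E\big(h_{(1)}\,ak\,S(h_{(2)})\big)
=\phi\big(h_{(2)}kS(h_{(3)})\big)\,h_{(1)}\cdot a=h\cdot E(ak).
\]
Extend this identity to $B^{**}$ and apply it to the central element $z_I$. We
get $h\cdot d_I=\varepsilon(h)d_I$, so $d_I$ commutes with $H$.
\end{proof}

Hence $d_I$ takes a scalar value $d_I(\pi)$ in every irreducible representation
$\pi$ of $B$ or of $D$. If $(e_\alpha)$ is an increasing approximate unit of
$I$, then $d_I(\pi)=\sup_\alpha\|\pi(E(e_\alpha))\|$. In particular, $d_I$ is
lower semicontinuous on the spectrum of $B$.

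\begin{definition}
Let $b\in B_+$ and $t\in\mathbb R$. We say that $I$ covers $b$ at level $t$ if
$d_I(\pi)>t$ for every irreducible representation $\pi$ of $B$ with $\pi(I)=0$
and $\pi(b)\ne0$.
\end{definition}

This condition always holds if $t<0$. For $t=1$ it says that $b\in I$. Put
$\theta=\frac1{4n}$.

\begin{proposition}\label{step}
Suppose that $I$ covers $b$ at level $t$. Let $r\in B_+$ satisfy
$b\in\langle r\rangle$, and let $\epsilon>0$. Then there is a positive
$g\in\her(r)$ with the following property. If $c\in B_+$ is such that
\begin{itemize}
\item[(1)] $c$ lies in the ideal of $B$ generated by $g$, and
\item[(2)] $(g-\frac13)_+$ lies in the ideal of $D$ generated by $c$,
\end{itemize}
then $I+\langle c\rangle$ covers $(b-\epsilon)_+$ at level $t+\theta$.
\end{proposition}

\begin{proof}
Let $J$ be the ideal of $B$ corresponding to the open set
$\{\pi:d_I(\pi)>t\}$. The set
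\[
\Omega=\{\pi\in\widehat B:\pi(I)=0,\ \|\pi(b)\|\ge\epsilon\}
\]
is compact, and no $\pi\in\Omega$ vanishes on $J\cap\her(r)$. By compactness
and functional calculus, there is a positive contraction $f\in J\cap\her(r)$
with $\|\pi(f)\|=1$ for all $\pi\in\Omega$.

The selfadjoint elements $y_\alpha=f^{1/2}(t-E(e_\alpha))f^{1/2}$ form a
decreasing net. Its limit is at most $0$ at every pure state, because in an
irreducible representation $\pi$ either $\pi(f)=0$ or $d_I(\pi)>t$. The limit
is affine and upper semicontinuous on the quasi-state space. By Bauer's maximum
principle it is at most $0$ everywhere. By Dini's argument there is
$e=e_\alpha$ with $y_\alpha\le\frac1{12n}$. Put
\[
g=\big(f^{1/2}(1-e)f^{1/2}-\tfrac13\big)_+ .
\]

Let $c$ satisfy (1) and (2), and put $I'=I+\langle c\rangle$. Assume, for a
contradiction, that some $\pi\in\widehat B$ satisfies $\pi(I')=0$,
$\pi((b-\epsilon)_+)\ne0$ and $d_{I'}(\pi)\le t+\theta$. Then $\pi\in\Omega$,
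so $\|\pi(g)\|=\frac23$ and $d_I(\pi)>t$. Choose an irreducible representation
$\sigma$ of $D$ whose restriction to $B$ contains $\pi$. By (2),
$\sigma(c)\ne0$. By Lemma \ref{central},
\[
t<d_I(\sigma)\le d_{I'}(\sigma)\le t+\theta .
\]

By \eqref{pp}, the projection $\sigma(z_{I'}-z_I)$ is at most $n\theta<1$, so
it vanishes. Thus $\sigma(c)=\sigma(z_Ic)$. On the other hand, \eqref{pp} gives
$z_I-e\le n(d_I-E(e))$. Therefore
\[
\sigma\big(z_If^{1/2}(1-e)f^{1/2}\big)
=\sigma\big(f^{1/2}(z_I-e)f^{1/2}\big)
\le n\theta+n\sigma(y_\alpha)\le\tfrac13 .
\]
It follows that $\sigma(z_Ig)=0$. By (1), $\sigma(z_Ic)=0$, which is a
contradiction.
\end{proof}

Starting at level $-\theta$, one reaches level $1$ after $4n+1$ applications of
Proposition \ref{step}.

\section{Comparison and divisibility up to the action}\label{weak}

Throughout this section, $A$ is pure and $B$ has the Global Glimm Property.
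Then $D$ is pure. We will construct subequivalences in $\Cu(B)$ whose size is
controlled after applying $\iota$.

\begin{definition}
For $X\in\Cu(B)$, let $\Lambda_X$ be the set of invariant functionals $\lambda$
on $\Cu(D)$ with $\lambda(\iota X)\le1$. For $x\in\Cu(B)$, let $|x|$ be the
function $\lambda\mapsto\lambda(\iota x)$ on $\Lambda_X$.
\end{definition}

By (A), $\Lambda_X$ is compact. Fix $X$ for the next four lemmas. The first one
bounds the loss that occurs when a complement is taken by means of (D).

\begin{lemma}\label{gap}
Let $z'\ll z\le X$ and $\epsilon>0$. Then there are $w'\ll w\le z$ with
\[
|z'|\le|w'|+\epsilon\quad\text{and}\quad|w|\le n|w'|+\epsilon .
\]
\end{lemma}

\begin{proof}
Choose $L$ with $2n/(L+1)\le\epsilon$, and a chain
$z'=z_0\ll z_1\ll\dots\ll z_L=z$. By almost divisibility, for $1\le i\le L$
there are $v_i'\ll v_i$ in $\Cu(D)$ with
\[
(L+1)v_i\le\iota z_i,\qquad \iota z_{i-1}\le(L+2)v_i'.
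\]
Put $u=\sum v_i$ and $u'=\sum v_i'$. Then $(L+1)u\le L\,\iota z$, so
$u\le\iota z$. For $\lambda\in\Lambda_X$ we have
\[
\lambda(u)\le\frac1{L+1}\sum_{i=1}^L\lambda(\iota z_i),\qquad
\lambda(u')\ge\frac1{L+2}\sum_{i=0}^{L-1}\lambda(\iota z_i).
\]
All the summands are at most $1$. Hence both $\lambda(u)$ and
$\lambda(\iota z')$ are at most $\lambda(u')+2/(L+1)$.

Let $z=[b]$. Since $u'\ll u\le\iota z$, there is a positive
$a\in\overline{bDb}$ with $u'\ll[a]\le u$. Then $F(a)\in\overline{bBb}$, so
$w=[F(a)]\le z$. By \eqref{pp}, $u'\ll\iota w$. Choose $w'\ll w$ with
$u'\le\iota w'$. By Remark \ref{rho},
$\lambda(\iota w)\le\lambda(\rho u)=n\lambda(u)$. Both inequalities follow.
\end{proof}

We can now assemble subequivalences found at individual functionals. Put
$c_k=k(1+2nk^2)$. Note that it does not depend on the number of pieces to be
assembled.

\begin{lemma}\label{glue}
Let $x'\ll x\le X$, $y\in\Cu(B)$ and $k\ge1$. Suppose that, pointwise on
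$\Lambda_X$,
\[
|x|\le k\sup\{|z|:kz\le x,\ kz\le y\}.
\]
Then for every $\epsilon>0$ there are $z'\ll z$ with $kz\le x$, $kz\le y$ and
$|x'|\le c_k|z'|+\epsilon$.
\end{lemma}

\begin{proof}
By (A) and the compactness of $\Lambda_X$, there are $z_i'\ll z_i$, for
$1\le i\le N$, with $kz_i\le x$, $kz_i\le y$ and
\begin{equation}\label{cover}
|x'|\le k\max_i|z_i'|+\epsilon/2 .
\end{equation}
Fix $\eta>0$. We construct $w_i'\ll w_i''\ll w_i$ and $r_i,s_i$, starting from
$r_0=x$ and $s_0=y$. With $W_i=w_1+\dots+w_i$ and $W_i''=w_1''+\dots+w_i''$,
they will satisfy
\begin{equation}\label{complements}
kW_i''+r_i\le x\le kW_i+r_i,\qquad kW_i''+s_i\le y\le kW_i+s_i .
\end{equation}

Suppose that this has been done up to $i-1$. Then $kz_i$ is dominated by both
$kW_{i-1}+r_{i-1}$ and $kW_{i-1}+s_{i-1}$. Two applications of Lemma
\ref{compress} give $v'\ll v$ with
\[
kv\le r_{i-1},\qquad kv\le s_{i-1},\qquad z_i'\le v'+2k^2W_{i-1}.
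\]
Lemma \ref{gap} gives $w_i'\ll w_i\le v$ with $|v'|\le|w_i'|+\eta$ and
$|w_i|\le n|w_i'|+\eta$. Choose $w_i'\ll w_i''\ll w_i$. Applying (D) to
$kw_i''\ll kw_i$ inside $r_{i-1}$ and inside $s_{i-1}$, we obtain $r_i$ and
$s_i$ satisfying \eqref{complements}.

Put $z=W_N''$ and $z'=\sum w_i'$. Then $z'\ll z$, $kz\le x$ and $kz\le y$. For
every $i$,
\[
|z_i'|\le|w_i'|+\eta+2k^2|W_N|\le(1+2nk^2)|z'|+(1+2k^2N)\eta .
\]
For small $\eta$, the conclusion follows from \eqref{cover}.
\end{proof}

For divisibility we need a constant that is linear in $k$. Repeating the
construction in the complement provides it.

\begin{lemma}\label{linear}
Let $X'\ll X$, $k\ge1$ and $\epsilon>0$. Then there is $z$ with $kz\le X$ and
$|X'|\le(n+1)k|z|+\epsilon$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and put $r_0=X$. For $1\le i\le c_k$ we construct $w_i'\ll w_i$
and $r_i$ with
\[
k(w_1'+\dots+w_i')+r_i\le X\le kW_i+r_i,\qquad W_i=w_1+\dots+w_i .
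\]
Given $r_{i-1}$, choose $r'\ll r_{i-1}$ with $X'\le kW_{i-1}+r'$. By Lemma
\ref{local}, we may apply Lemma \ref{glue} with $x=y=r_{i-1}$. We get
$v'\ll v$ with $kv\le r_{i-1}$ and $|r'|\le c_k|v'|+\eta$. Let
$w_i'\ll w_i\le v$ be given by Lemma \ref{gap} for $v'\ll v$ and $\eta$. Then
obtain $r_i$ from (D).

Put $z=\sum w_i'$, so that $kz\le X$. For each $i$ we have
$|W_{i-1}|\le n|z|+c_k\eta$, and therefore
\[
|X'|\le nk|z|+c_k|w_i'|+(kc_k+c_k+1)\eta .
\]
Averaging over the $c_k$ values of $i$ gives
$|X'|\le(nk+1)|z|+(kc_k+c_k+1)\eta$. Now take $\eta$ small.
\end{proof}

The additive errors are removed as follows.

\begin{lemma}\label{absorb}
Let $m,K\ge1$ be integers. If $a\le X\le Ky$ and $|a|\le m|z|+1/K$ on
$\Lambda_X$, then $\iota a\le(m+1)\iota(z+y)$.
\end{lemma}

\begin{proof}
By (A), it is enough to show that
$\lambda(\iota a)\le m\lambda(\iota(z+y))$ for every functional $\lambda$ on
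$\Cu(D)$. By Remark \ref{rho}, we may assume that $\lambda$ is invariant. If
$\lambda(\iota X)=0$, the left-hand side vanishes. If
$\lambda(\iota X)=\infty$, then $\lambda(\iota y)=\infty$. In the remaining
case we rescale so that $\lambda(\iota X)=1$. Then $\lambda\in\Lambda_X$ and
$1/K\le\lambda(\iota y)$.
\end{proof}

Put $\kappa=2n+4$. The following is the main result of this section.

\begin{proposition}\label{weakpure}
Let $x'\ll x$ in $\Cu(B)$.
\begin{itemize}
\item[(1)] If $\hat x\le\hat y$, there is $z$ with $z\le2x$, $z\le2y$ and
$\iota x'\ll\kappa\,\iota z$.
\item[(2)] For every $k\ge1$ there is $z$ with $kz\le x$ and
$\iota x'\ll\kappa k\,\iota z$.
\end{itemize}
\end{proposition}

\begin{proof}
By interpolating between $x'$ and $x$, it is enough to obtain the last
inequalities with $\le$ in place of $\ll$.

(1) Choose $x'\ll X\ll Y\ll x$. Since $x\le\infty y$, we have $Y\le my$ for
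some $m$. The Global Glimm Property gives $v'\ll v$ with $mv\le Y$ and with $X$
dominated by a finite multiple of $v'$. Apply Remark \ref{cu}(2) to
$v'\ll v\le my$. We get $z_0\le y$ with $z_0\le mv\le x$ and $X\le Kz_0$ for
some $K$.

By (B), Lemma \ref{glue} applies to $x'\ll X$ and $y$, with $k=1$. It gives
$z_1\le X,y$ with $|x'|\le(2n+1)|z_1|+1/K$ on $\Lambda_X$. By Lemma
\ref{absorb}, $z=z_0+z_1$ has the required properties.

(2) Choose $x'\ll x''\ll Y\ll x$. The Global Glimm Property gives $y'\ll y$ and
$K$ with $2ky\le x$ and $Y\le Ky'$. By Remark \ref{cu}(3), there is $r$ with
$ky'+r\le x\le2r$. Apply Remark \ref{cu}(2) to $x''\ll Y\le2r$. We get $X\le r$
with $X\le2Ky'$ and $x''\le2X$. Choose $X'\ll X$ with $x'\le2X'$.

Lemma \ref{linear} gives $z_1$ with $kz_1\le X$ and
$|X'|\le(n+1)k|z_1|+\frac1{2K}$ on $\Lambda_X$. Put $z=y'+z_1$. Then
$kz\le ky'+r\le x$. By Lemma \ref{absorb},
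\[
\iota x'\le2\big((n+1)k+1\big)\iota z\le\kappa k\,\iota z .\qedhere
\]
\end{proof}

\section{Pure and simple crossed products}\label{pure}

The action of $H$ extends to $\ell^\infty(A)$. Since $H$ is finite
dimensional, the first and second crossed products are $\ell^\infty(B)$ and
$\ell^\infty(D)$. We will apply Proposition \ref{step} to these algebras.

\begin{remark}\label{seq}
Let $a=(a_j)$ and $c=(c_j)$ be positive elements of $\ell^\infty(C)$, where $C$
is $B$ or $D$.
\begin{itemize}
\item[(1)] Suppose that $[a_j]\le N[(c_j-\delta)_+]$ for all $j$, with $N$ and
$\delta>0$ fixed. Then $a\in\langle c\rangle$. Indeed, let $f$ be continuous,
with $f(0)=0$ and $f=1$ on $[\delta,\infty)$. For $\eta>0$ we can write
$(a_j-\eta)_+=\sum_{i=1}^Nv_{ij}^*f(c_j)v_{ij}$ with $\|v_{ij}\|^2\le\|a\|$.
\item[(2)] Suppose that $a$ lies in an ideal generated by positive sequences
$c$ with $[c_j]\le y_j$ for all $j$. Then for every $\eta>0$ there is $N$ with
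$[(a_j-\eta)_+]\le Ny_j$ for all $j$. Indeed, $a$ is within $\eta$ of a finite
sum of elements $v^*cv$.
\end{itemize}
\end{remark}

\begin{proposition}\label{uniform}
Suppose that $A$ is pure and $B$ has the Global Glimm Property. Then there is
an integer $N$ such that the following hold in $\Cu(B)$.
\begin{itemize}
\item[(1)] If $\hat x\le\hat y$, then $x\le Ny$.
\item[(2)] For $x'\ll x$ and $k\geq1$, there is $y$ with $ky\le x$ and
$x'\le Nky$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\epsilon=\frac1{4(4n+1)}$. We treat the two statements separately, each by
contradiction.

(1) If there is no such $N$, then there are $x_j'\ll x_j$ and $y_j$ with
$\hat x_j\le\hat y_j$ and $x_j'\not\le jy_j$. Choose positive contractions
$b_j$ with $[b_j]\le x_j$ and $x_j'\le[(b_j-\frac12)_+]$, and put $b=(b_j)$.
Let $I$ be the ideal of $\ell^\infty(B)$ generated by all positive $c$ with
$[c_j]\le2y_j$ for every $j$.

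We claim that $I$ covers $(b-m\epsilon)_+$ at level $(m-1)\theta$ for all
$m\geq0$. This is trivial for $m=0$. Assume it for $m$, and let $g\in\her(b)$
be given by Proposition \ref{step} with $r=b$. Then $[g_j]\le x_j$. Apply
Proposition \ref{weakpure}(1) to $[(g_j-\frac13)_+]\ll[(g_j-\frac16)_+]$ and
$y_j$. By Remark \ref{cu}(1), we obtain positive contractions $c_j$ with
\[
[c_j]\le2[(g_j-\tfrac16)_+],\qquad[c_j]\le2y_j,\qquad
\iota[(g_j-\tfrac13)_+]\le\kappa\,\iota[(c_j-\tfrac12)_+].
\]
By Remark \ref{seq}(1), the sequence $c=(c_j)$ satisfies both conditions of
Proposition \ref{step}. Since $c\in I$, the claim follows for $m+1$.

For $m=4n+1$ the claim says that $(b-\frac14)_+\in I$. By Remark \ref{seq}(2),
there is $N$ with $x_j'\le Ny_j$ for all $j$. This is impossible for $j\ge N$.

(2) If there is no such $N$, then there are $x_j'\ll x_j$ and $k_j$ such that
no $y$ satisfies both $k_jy\le x_j$ and $x_j'\le jk_jy$. Choose $b$ as in (1).
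For $0\le m\le4n+1$ we construct classes $y_j\in\Cu(B)$, a positive
$r\in\ell^\infty(B)$ and an ideal $I$ of $\ell^\infty(B)$ such that:
\begin{itemize}
\item[(i)] $k_jy_j+[r_j]\le x_j$ for all $j$;
\item[(ii)] $I$ is generated by positive sequences $c$ with $[c_j]\le k_jy_j$;
\item[(iii)] $(b-m\epsilon)_+\in\langle r\rangle$;
\item[(iv)] $I$ covers $(b-m\epsilon)_+$ at level $(m-1)\theta$.
\end{itemize}
For $m=0$, take $y_j=0$, $r=b$ and $I=0$.

Given the data for $m$, let $g\in\her(r)$ be given by Proposition \ref{step}.
By Proposition \ref{weakpure}(2), used with $2k_j$, there are $w_j'\ll w_j$
with
\[
2k_jw_j\le[(g_j-\tfrac16)_+]\le[r_j],\qquad
\iota[(g_j-\tfrac13)_+]\ll2\kappa\,\iota(k_jw_j').
\]
Choose positive contractions $c_j$ with
\[
[c_j]\le k_jw_j',\qquad
\iota[(g_j-\tfrac13)_+]\le2\kappa\,\iota[(c_j-\tfrac12)_+].
\]
By Remark \ref{seq}(1) and Proposition \ref{step}, the ideal
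$I+\langle c\rangle$ covers $(b-(m+1)\epsilon)_+$ at level $m\theta$.

By Remark \ref{cu}(3), there are $s_j$ with
$k_jw_j'+s_j\le[r_j]\le2s_j$. By (iii), there is $\eta>0$ with
$(b-(m+1)\epsilon)_+\in\langle(r-\eta)_+\rangle$. Choose positive contractions
$\tilde r_j$ with
\[
[\tilde r_j]\le s_j,\qquad[(r_j-\eta)_+]\le2[(\tilde r_j-\tfrac12)_+].
\]
Then $(r-\eta)_+\in\langle\tilde r\rangle$ by Remark \ref{seq}(1). Thus
$y_j+w_j'$, $\tilde r$ and $I+\langle c\rangle$ satisfy (i)--(iv) for $m+1$.

For $m=4n+1$ we have $(b-\frac14)_+\in I$. By (ii) and Remark \ref{seq}(2),
there is $N$ with $x_j'\le Nk_jy_j$ for all $j$. Together with (i), this
contradicts the choice of $x_j'$, $x_j$ and $k_j$ for $j\ge N$.
\end{proof}

We are ready for the two main theorems.

\begin{theorem}\label{main}
Let a finite dimensional Hopf C*-algebra $H$ act on a pure C*-algebra $A$. The
following are equivalent:
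\begin{itemize}
\item[(1)] $A\rtimes H$ is pure.
\item[(2)] $A\rtimes H$ has the Global Glimm Property.
\end{itemize}
In this case the fixed point algebra $A^H$ is pure.
\end{theorem}

\begin{proof}
Almost divisibility implies the Global Glimm Property, so (1) implies (2).

Assume (2), and let $N$ be as in Proposition \ref{uniform}. We verify the
hypotheses of (C). The second one follows from Proposition \ref{uniform}(2).
For the first, put $m=N^2-1$ and suppose that $(l_i+1)x\le l_iy_i$ for
$0\le i\le m$. Let $x'\ll x$. There are $y_i'\ll y_i$ with
$(l_i+1)x'\le l_iy_i'$, and so $\hat x'\le\hat y_i'$. By Proposition
\ref{uniform}(2) with $k=N$, there is $v$ with
\[
Nv\le\sum y_i,\qquad\sum y_i'\le N^2v .
\]
Then $N^2\hat x'\le N^2\hat v$. Proposition \ref{uniform}(1) gives
$x'\le Nv\le\sum y_i$. Since $x'\ll x$ was arbitrary, $x\le\sum y_i$. By (C),
$A\rtimes H$ is pure.

Finally, $A^H$ is isomorphic to the corner of $A\rtimes H$ cut out by the Haar
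projection of $H$. Its Cuntz semigroup is therefore an ideal of
$\Cu(A\rtimes H)$, and it inherits both defining conditions of pureness.
\end{proof}

\begin{theorem}\label{simple}
Let a finite group, or more generally a finite dimensional Hopf C*-algebra $H$,
act on a simple C*-algebra $A$. The following are equivalent:
\begin{itemize}
\item[(1)] $A$ is pure.
\item[(2)] $A\rtimes H$ is pure.
\end{itemize}
In this case $A\rtimes H$ and $A^H$ are finite direct sums of simple pure
C*-algebras. In particular, they have strict comparison.
\end{theorem}

\begin{proof}
We use two elementary facts. A nonzero pure algebra does not embed into the
compact operators, since it would then contain a minimal projection, contrary
to almost divisibility. A simple non-elementary algebra has the Global Glimm
Property, since Glimm's lemma gives a nonzero $z$ with $kz\le x$ for each
$x\neq0$, and $z$ is full.

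Assume (1). A C*-algebra with a conditional expectation of finite index onto a
simple subalgebra is a finite direct sum of simple algebras (\cite{izumi}; see
\cite{rieffel} for groups). By \eqref{pp}, this applies to $B=A\rtimes H$. Each
summand contains a copy of $A$, so it is not elementary. Hence $B$ has the
Global Glimm Property. By Theorem \ref{main}, $B$ and its corner $A^H$ are
pure. The corner is again a finite direct sum of simple algebras.

Conversely, assume (2). The algebra $B\rtimes H^*\cong M_n(A)$ is simple. It is
not elementary, because it contains $B$. Theorem \ref{main}, applied to the
dual action on $B$, shows that $M_n(A)$ is pure. Hence so is $A$.
\end{proof}

\end{document}
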